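\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Idem}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BD}{\mathcal{BD}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A short proof of the\\ Di Nasso--Luperi Baglini theorem on\\
nonlinear Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
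We give a short proof of the theorem of Di Nasso and Luperi Baglini on the
partition regularity of Rado polynomials, in its full ultrafilter form and
with its closure properties. The IP polynomial recurrence theorem behind the
original proof is replaced by a brief Fourier argument, given in full.
The solutions obtained have pairwise distinct entries, which improves on the
original statement. We also derive the necessary conditions of the same
authors from explicit colorings.
\end{abstract}

\section*{Introduction}

Arithmetic Ramsey theory asks which equations have a monochromatic solution
whenever the positive integers are finitely colored. Such equations are called
\emph{partition regular}, or PR. Schur's theorem of 1916 provides the example
$x+y=z$, and van der Waerden's theorem of 1927 provides monochromatic
solutions of $x+y=2z$ with distinct entries. In 1933, R.~Rado \cite{R33}
settled the linear case.

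\smallskip\noindent
\textbf{Rado's Theorem.}
\emph{Let $c_1,\ldots,c_n$ be nonzero integers. The equation
$c_1x_1+\dots+c_nx_n=0$ is PR if and only if Rado's condition holds, that is,
$\sum_{j\in J}c_j=0$ for some nonempty $J\subseteq\{1,\ldots,n\}$.}
\smallskip

Nonlinear results came much later. H.~Furstenberg \cite{F81} and
A.~S\'ark\"ozy \cite{S78} showed that every set of positive density contains
two elements differing by a nonzero square. V.~Bergelson \cite{B96} proved
that $x-y=P(z)$ is PR when $P(0)=0$, and N.~Hindman \cite{H11} treated the
equations $\sum x_i=\prod y_j$. In 2016, M.~Di Nasso and L.~Luperi Baglini
\cite{DL} brought these equations into one framework, whose core is the
following.

\smallskip\noindent
\textbf{Di Nasso--Luperi Baglini Theorem.}
\emph{If $c_1,\ldots,c_n$ satisfy Rado's condition and
$P\in\Z[y_1,\ldots,y_k]$ has no constant term, then
$c_1x_1+\dots+c_nx_n+P(y_1,\ldots,y_k)=0$ is PR.}
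\smallskip

Their main theorem \cite[Theorem 2.8]{DL} is more
precise.\footnote{~Numbers of statements in \cite{DL} refer to the arXiv
version of June 2016.} It finds the solutions in the members of certain
ultrafilters, bounds the number of distinct entries from below, and adds
multiplicative equations and two closure properties. We prove all of this as
Theorem~\ref{main} below.

The difficult ingredient in \cite{DL} is the polynomial recurrence theorem
along arbitrary IP-sets of V.~Bergelson, H.~Furstenberg and R.~McCutcheon
\cite{BFM}, which C.~Schnell \cite{Sch} later reproved with ultrafilters.
The injective form of Rado's Theorem due to N.~Hindman and I.~Leader
\cite{HL} is also used. S.~Goswami \cite{G} has studied related systems
by means of the polynomial van der Waerden theorem. Our proof needs none of
these results. From Ramsey theory it takes only the ordinary van der Waerden
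theorem, the compactness principle, and three textbook facts about $\beta\N$.

The simplification comes from using one hypothesis twice. Every member of the
ultrafilters in question has positive Banach density. In \cite{DL} this is
used for the set in which the $x_i$ are sought. We also use it for the $y_j$,
and this allows us to ignore any set of values of $y_j$ of density zero.
Now the differences of a dense set are detected by the Fourier transform of a
measure. Along polynomial values, the continuous part of that measure is
negligible off a set of density zero, while the atoms make a positive
contribution. Choosing the $y_j$ one after another makes them distinct.

These tools are not new. Splitting a spectral measure and applying Weyl's
theorem is Furstenberg's proof of the square difference theorem \cite{F81};
see also T.~Kamae and M.~Mend\`es France \cite{KM}. Discarding colors of
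density zero goes back to Bergelson \cite{B86,B96}. It has been used over
finite fields in \cite{AB}, and for a short proof of Rado's Theorem in
\cite{DL25}. Closest to our argument are the proofs of polynomial recurrence
along minimal idempotents by Bergelson \cite{B03} and, over countable fields,
along idempotents with dense members by R.~McCutcheon and A.~Windsor \cite{MW}
and by V.~Bergelson and D.~Robertson \cite{BR16}. Our contribution is to show
that this softer kind of recurrence gives the whole theorem, in any number of
variables and with full injectivity.

Section~\ref{sufficient} contains the proof. Section~\ref{necessary}, which
is independent of it, gives short proofs of the two necessary conditions of
\cite{DL}.

\section{Preliminary definitions and results}

\subsection{Density and exponential sums}

Throughout, $\N=\{1,2,\ldots\}$, $\T=\R/\Z$ and $e(t)=e^{2\pi it}$.
The symbol $\E$ denotes an average over a finite set, and $I$ denotes an
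interval of integers. The \emph{Banach density} of $E\subseteq\Z$ is
$\limsup_{|I|\to\infty}|E\cap I|/|I|$. Measures on $\T$ are finite, positive
and Borel, and $\widehat\sigma(m)=\int e(m\theta)\,d\sigma(\theta)$.
We include the usual proof of Weyl's theorem.

\begin{lem}[Weyl]\label{weyl}
If $q\in\R[y]$ is nonconstant and has irrational leading coefficient, then
$\E_{y\in I}e(q(y))\to0$ as $|I|\to\infty$.
\end{lem}

\begin{proof}
In degree one the sum is geometric, hence bounded. In higher degree, fix $H$.
Replacing $e(q(y))$ by $\E_{1\le h\le H}e(q(y+h))$ changes the average by at
most $2H/|I|$. By Cauchy--Schwarz, the squared modulus of the new average is
at most
$$\E_{1\le h,h'\le H}\ \E_{y\in I}e\bigl(q(y+h)-q(y+h')\bigr).$$
The terms with $h\ne h'$ tend to $0$ by induction on the degree, so this
expression tends to $1/H$. Finally, $H$ was arbitrary.
\end{proof}

\subsection{Algebra in $\beta\N$}

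We keep the notation of \cite{DL}. The operations $\oplus$ and $\odot$ extend
addition and multiplication to $\beta\N$; for instance, $A\in\U\odot\V$ means
that $\{t\mid A/t\in\V\}\in\U$, where $A/t=\{x\mid tx\in A\}$.
We write $\Idem(\oplus)$ for the set of additive idempotents, $K(\odot)$ for
the smallest multiplicative ideal, and $\MM(\odot)$ for the set of
multiplicative idempotents in $K(\odot)$. The set $\BD$ consists of the
ultrafilters all of whose members have positive Banach density; these are
nonprincipal. Put
$$\W=\overline{\MM(\odot)}\cap\overline{\Idem(\oplus)}\cap\BD.$$
We use the following facts \cite[Lemma 5.11, Corollary 4.41, Lemma 17.2]{HS}.

\begin{enumerate}
\item[(B1)] If $A\in\U\in\overline{\Idem(\oplus)}$, then for every $r$ there
are $g_1,\ldots,g_r$ such that $g_S=\sum_{i\in S}g_i\in A$ for all nonempty
$S\subseteq\{1,\ldots,r\}$.
\item[(B2)] If $A\in\U\in\overline{K(\odot)}$, then there is a finite
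$F\subseteq\N$ such that for every $N$ some $m$ satisfies
$\{m,2m,\ldots,Nm\}\subseteq\bigcup_{t\in F}A/t$.
\item[(B3)] $\W$ is nonempty.
\end{enumerate}

\subsection{Iterated limits}\label{iterated}

Let $\U$ be nonprincipal. A property of $\y=(y_1,\ldots,y_k)$ holds for
\emph{$\U$-almost all} $\y$ if the iterated limit
$\lim_{y_1\to\U}\cdots\lim_{y_k\to\U}$ of its indicator function is $1$.
This defines an ultrafilter on $\N^k$, and the limit $\lim_\y$ along it is the
iterated limit. If $A\in\U$, almost all $\y$ lie in $A^k$.

A nonzero polynomial is nonzero at almost all $\y$. Indeed, by induction its
leading coefficient in $y_k$ is nonzero for almost all
$(y_1,\ldots,y_{k-1})$, and then only finitely many $y_k$ are roots.
In particular, almost all $\y$ have pairwise distinct entries.

\subsection{Partition regularity and witnesses}

A set $X\subseteq\N^n$ is \emph{PR} if for every finite coloring of $\N$ it
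contains a monochromatic tuple. By the \emph{compactness principle}
\cite[\S1.5]{GRS}, for each $r$ there is then an $N$ such that every
$r$-coloring of $\{1,\ldots,N\}$ already admits such a tuple. An ultrafilter
$\U$ \emph{witnesses} $X$ if $X\cap A^n\ne\emptyset$ for every $A\in\U$.
A witnessed set is PR, since one of the colors belongs to $\U$.

We apply these terms to a function by taking $X$ to be its set of roots in
$\N^n$. To impose an \emph{injectivity condition}
$|\{x_{i_1},\ldots,x_{i_p}\}|\ge s$ is to keep only the roots that satisfy it.
\emph{Full injectivity} requires all entries to be distinct. A function on
tuples of positive rationals is \emph{homogeneous} if
$f(\lambda\x)=\lambda^\ell f(\x)$ for some $\ell$ and all rational $\lambda>0$.

\section{Sufficient conditions for PR}\label{sufficient}

We begin with two known properties of witnesses, which correspond to
Lemma~2.1 and Corollary~2.3 of \cite{DL}. The proof of the second is the
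standard one, as in \cite[\S4.3]{DL25}.

\begin{lem}\label{first}
If $\U$ witnesses $X$ and $A\in\U$, then the set $B$ of first entries of
tuples in $X\cap A^n$ belongs to $\U$.
\end{lem}

\begin{proof}
The set $A\setminus B$ contains no tuple of $X$, so it is not in $\U$.
\end{proof}

\begin{lem}\label{dilation}
If $X$ is PR and $tX\subseteq X$ for all $t\in\N$, then every
$\U\in\overline{K(\odot)}$ witnesses $X$.
\end{lem}

\begin{proof}
Given $A\in\U$, take $F$ from (B2), then $N$ from the compactness principle
for $|F|$ colors, and then $m$ from (B2). Color each $a\le N$ with some
$t\in F$ such that $tma\in A$. If $\mathbf a\in X$ is monochromatic of color
$t$, then $tm\mathbf a\in X\cap A^n$.
\end{proof}

The next three lemmas replace the recurrence theorem of \cite{BFM}.
The first attaches a measure to a dense set.

\begin{lem}\label{measure}
If $E\subseteq\Z$ has positive Banach density, there is a measure $\sigma$ on
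$\T$ with $\sigma(\{0\})>0$ such that every $m$ with $\widehat\sigma(m)\ne0$
equals $a-b$ for infinitely many pairs $a,b\in E$.
\end{lem}

\begin{proof}
There are $\delta>0$ and, for infinitely many $N$, an interval $I_N$ of length
$N$ such that $E_N=E\cap I_N$ has at least $\delta N$ elements. Put
$$d\sigma_N(\theta)=\frac1N\Bigl|\sum_{a\in E_N}e(a\theta)\Bigr|^2d\theta .$$
Then $N\widehat\sigma_N(m)$ counts the pairs $a,b\in E_N$ with $a-b=m$.
In particular $\sigma_N(\T)\le1$, so a subsequence converges weakly to a
measure $\sigma$. If $m$ has only finitely many representations, then
$\widehat\sigma(m)=0$.

For $|\theta|\le1/(6N)$ and $a\in I_N$, the number $e((a-\min I_N)\theta)$ has
real part at least $1/2$. So $\sigma_N$ gives this arc mass at least
$\frac1{3N}\cdot\frac1N\bigl(\frac{\delta N}2\bigr)^2=\delta^2/12$.
Hence $\sigma$ gives mass at least $\delta^2/12$ to every closed arc centered
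at $0$, and therefore to $\{0\}$.
\end{proof}

The second deals with atoms, by a familiar finite difference identity.

\begin{lem}\label{atoms}
If $\U\in\overline{\Idem(\oplus)}$ and $q\in\R[y]$, then
$\lim_{y\to\U}e(q(y))=e(q(0))$.
\end{lem}

\begin{proof}
Call the limit $\lambda$, and fix $r>\deg q$ and $\varepsilon>0$. By (B1) there
are $g_1,\ldots,g_r$ with $|e(q(g_S))-\lambda|<\varepsilon$ for all nonempty
$S$. The $r$-fold differences of $q$ vanish, so
$$q(0)=\sum_{S\ne\emptyset}(-1)^{|S|+1}q(g_S).$$
The signs add up to $1$. Applying $e(\cdot)$ therefore gives
$|e(q(0))-\lambda|\le2^r\varepsilon$.
\end{proof}

The third is where density is used for the second time.

\begin{lem}\label{continuous}
If $\U\in\BD$, the measure $\tau$ has no atoms, and $q\in\Z[y]$ is
nonconstant, then $\lim_{y\to\U}\widehat\tau(q(y))=0$.
\end{lem}

\begin{proof}
Since $\tau$ vanishes on countable sets, $\theta-\theta'$ is irrational for
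$\tau\times\tau$-almost every pair. By Lemma~\ref{weyl} and dominated
convergence,
$$\E_{y\in I}|\widehat\tau(q(y))|^2
=\iint\E_{y\in I}e\bigl((\theta-\theta')q(y)\bigr)\,
d\tau(\theta)\,d\tau(\theta')\longrightarrow0$$
as $|I|\to\infty$. So for each $\varepsilon>0$ the set
$\{y\mid|\widehat\tau(q(y))|>\varepsilon\}$ has Banach density zero, and is not
in $\U$.
\end{proof}

\begin{thm}\label{differences}
Let $\U\in\overline{\Idem(\oplus)}\cap\BD$, let $E\subseteq\Z$ have positive
Banach density, and let $Q\in\Z[y_1,\ldots,y_k]$ have no constant term.
For $\U$-almost all $\y$ there are infinitely many pairs $a,b\in E$ with
$a-b=Q(\y)$.
\end{thm}

\begin{proof}
The case $Q=0$ is trivial. Otherwise, after dropping unused variables, we may
assume that $y_k$ occurs in $Q$. Take $\sigma$ from Lemma~\ref{measure}, and
write $\sigma=\rho+\tau$, where $\rho=\sum_jw_j\delta_{\theta_j}$ is atomic
and $\tau$ has no atoms.

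Applying Lemma~\ref{atoms} to $y_k,y_{k-1},\ldots,y_1$ in turn gives
$\lim_\y e(\theta Q(\y))=e(\theta Q(\mathbf 0))=1$ for every $\theta$.
As $\sum_jw_j<\infty$, it follows that
$$\lim_\y\widehat\rho(Q(\y))=\sum_jw_j\ge\sigma(\{0\})>0 .$$
For almost all $(y_1,\ldots,y_{k-1})$ the polynomial $Q$ is nonconstant in
$y_k$, by \S\ref{iterated}. So $\lim_\y\widehat\tau(Q(\y))=0$ by
Lemma~\ref{continuous}. Thus $\widehat\sigma(Q(\y))\ne0$ for almost all $\y$,
and Lemma~\ref{measure} supplies the pairs.
\end{proof}

We can now solve the equations.

\begin{defn}
A \emph{Rado polynomial} is a polynomial
$$R(\x,\y)=c_1x_1+\dots+c_nx_n+P(y_1,\ldots,y_k),$$
where $c_1,\ldots,c_n$ are nonzero integers satisfying Rado's condition and
$P\in\Z[\y]$ has no constant term. We allow $P$ to omit some of the $y_j$, or
to be zero. We call $R$ \emph{degenerate} if $n=2$ and $P=0$.
\end{defn}

A degenerate equation just says $x_1=x_2$. It has solutions with distinct
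$y_j$ in every infinite set.

\begin{thm}\label{rado}
Every $\U\in\overline{K(\odot)}\cap\overline{\Idem(\oplus)}\cap\BD$ witnesses
every nondegenerate Rado polynomial with full injectivity. If $n=2$, it
suffices that $\U\in\overline{\Idem(\oplus)}\cap\BD$. If $P$ is linear, it
suffices that $\U\in\overline{K(\odot)}$.
\end{thm}

\begin{proof}
Let $J$ be given by Rado's condition. Moving the terms $c_jx_j$ with
$j\notin J$ into $P$ keeps $R$ nondegenerate, so we may assume
$c_1+\dots+c_n=0$.

For $B\in\U$, apply Theorem~\ref{differences} with $E=c_1B$ and $Q=-P$.
By \S\ref{iterated} we obtain distinct $y_1,\ldots,y_k\in B$, and $u,v\in B$
larger than all of them, such that
\begin{equation}\label{two}
c_1(u-v)+P(\y)=0 .
\end{equation}
If $P\ne0$ we can also require $P(\y)\ne0$, so that $u\ne v$. This settles the
case $n=2$, without using $\overline{K(\odot)}$.

Let $n\ge3$ and $A\in\U$. The hyperplane $\sum c_ib_i=0$ differs from each of
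the hyperplanes $b_i=b_j$, so it contains an integer point with distinct
coordinates. Since $\sum c_i=0$, we may translate this point so that $b_1=0$.
Put $M=n(k+1)$ and $L=M\max|b_i|$. Let $B$ be the set of all $v$ for which
some $d\ge1$ satisfies
$$v+jd\in A\quad\text{for all }|j|\le L .$$
By van der Waerden's theorem \cite[\S2.1]{GRS}, the set of
$(2L+1)$-term arithmetic progressions is PR. So $\U$ witnesses it by
Lemma~\ref{dilation}. Listing the middle term first, we get $B\in\U$ by
Lemma~\ref{first}.

Take $u,v,\y$ in $B\subseteq A$ as in \eqref{two}, and let $d$ correspond to
$v$. For $1\le s\le M$ put
$$x_1=u,\qquad x_i=v+sb_id\quad(2\le i\le n).$$
These numbers lie in $A$ and satisfy $\sum c_ix_i=c_1(u-v)$, so $R(\x,\y)=0$.
The entries $x_2,\ldots,x_n$ are distinct. Each of the $(n-1)(k+1)<M$ possible
coincidences between one of them and one of $u,y_1,\ldots,y_k$ rules out at
most one $s$. Any remaining $s$ gives full injectivity.

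By (B3), it follows that $R$ is PR with full injectivity. If $P$ is linear,
then $R$ is homogeneous, and Lemma~\ref{dilation} gives the last assertion.
\end{proof}

The main theorem follows. Its remaining clauses are short, and their proofs
use the same ideas as in \cite{DL}.

\begin{thm}\label{main}
Let $\U$ be any ultrafilter in the nonempty set $\W$, and let
$\mathfrak F_\U$ be the family of functions witnessed by $\U$.
Then $\mathfrak F_\U$ contains:
\begin{enumerate}
\item every Rado polynomial, with full injectivity if it is nondegenerate;
\item $x-y_1\cdots y_k$, with full injectivity if $k\ge2$;
\item $x-\prod_{i=1}^ky_i^{a_i}$, where $a_i\in\Z$ and $\sum a_i=1$, with full
injectivity if it is not of the form $x-y_j$.
\end{enumerate}
The family also has the following closure properties.
\begin{enumerate}
\item[4.] Suppose that $f(z,\y)\in\mathfrak F_\U$ with an injectivity
condition on $\y$, and that $z-g(\x)\in\mathfrak F_\U$ with an injectivity
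condition on $\x$. Then $f(g(\x),\y)\in\mathfrak F_\U$ with both conditions.
\item[5.] If $f(x_1,\ldots,x_n)\in\mathfrak F_\U$ is homogeneous, then
$f(1/x_1,\ldots,1/x_n)\in\mathfrak F_\U$ with the same injectivity condition.
\end{enumerate}
\end{thm}

\begin{proof}
The cases excluded from full injectivity equate two variables and are trivial.
Let $A\in\U$.

(1). This is Theorem~\ref{rado}, since $\MM(\odot)\subseteq K(\odot)$.

(2). As $\U\in\overline{\MM(\odot)}$, the set $A\setminus\{1\}$ belongs to
some multiplicative idempotent $\V$, which must be nonprincipal. The relation
$A\in\V\odot\dots\odot\V$ says that $y_1\cdots y_k\in A$ for $\V$-almost all
$\y$. Almost all $\y$ also have distinct entries in $A\setminus\{1\}$, and the
product then exceeds every entry.

(3). The form $\xi-\sum a_i\eta_i$ has at least three nonzero coefficients,
and they sum to zero. By (1) it is PR with full injectivity. Giving $m$ the
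color of $2^m$, we deduce the same for $x-\prod y_i^{a_i}$. This function is
homogeneous, so Lemma~\ref{dilation} applies.

(4). By Lemma~\ref{first}, $\U$ contains the set $B$ of all $z\in A$ of the
form $g(\x)$, with $\x$ in $A$ satisfying its injectivity condition. Choose a
root $(z,\y)$ of $f$ in $B$ that satisfies the condition on $\y$.

(5). We use the argument of Brown and R\"odl \cite{BR91}. Given an
$r$-coloring $\chi$ of $\N$, take $N$ from the compactness principle for $f$,
its injectivity condition, and $r$. Color $a\le N$ with $\chi(N!/a)$, and
let $\mathbf a$ be a monochromatic root satisfying the condition. The numbers
$b_i=N!/a_i$ are $\chi$-monochromatic, satisfy the same condition, and have
$f(1/b_1,\ldots,1/b_n)=(N!)^{-\ell}f(\mathbf a)=0$. So
$f(1/x_1,\ldots,1/x_n)$ is PR with that condition. It is homogeneous, and
Lemma~\ref{dilation} applies again.
\end{proof}

Let us compare this with \cite[Theorem 2.8]{DL}. For general $P$, clause (1)
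there gives distinct $y_j$ and at least $n-1$ distinct $x_i$, and clause (4)
loses one from each injectivity bound. The cases that equate two variables
are tacitly left out of the injectivity claims. That theorem is phrased for
the union of the families $\mathfrak F_\U$ over $\U\in\W$, and clauses
(1)--(3) and (5) pass to the union at once. In clause (4) the two hypotheses
must have a common witness, as they do in the proof in \cite{DL}.
Section~\ref{final} shows that the clause is false otherwise.

\begin{ex}
By (1), every finite coloring admits five distinct monochromatic numbers with
$x_1+x_2-2x_3=y_1y_2^2$. Substituting products for $u$ and $v$ in $u-v=z^2$,
by (2) and (4), shows that $x_1x_2-x_3x_4=z^2$ is PR.
\end{ex}

\section{Necessary conditions for PR}\label{necessary}

The next two results are Theorems 3.6 and 3.10 of \cite{DL}, where they are
proved by nonstandard analysis. The first proof below is the original argument
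expressed as a coloring. The second replaces the estimates on digits in
\cite{DL} by two logarithms. More general results based on valuations and
orders of magnitude can be found in \cite{BLM,LV}.

Write $P=\sum_\alpha c_\alpha\x^\alpha$, where $\alpha$ runs over the
multi-indexes with $c_\alpha\ne0$, and put $|\alpha|=\sum\alpha_i$.
Such an index is \emph{minimal} if it is minimal among them in the
coordinatewise order. A nonempty set $J$ of these indexes is a \emph{Rado set}
if for all $\alpha,\beta\in J$ some nonempty subfamily of the numbers
$\alpha_i-\beta_i$ has sum zero.

\begin{thm}
Let $P\in\Z[x_1,\ldots,x_n]$ have no constant term, and let $p$ be prime.
Suppose that $\sum_{\alpha\in J}c_\alpha z^{|\alpha|}$ has no nonzero root
modulo $p$, both when $J$ is the set of all indexes of $P$ and when $J$ is any
Rado set of minimal indexes. Then $P$ is not PR.
\end{thm}

\begin{proof}
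Consider the finitely many pairs $\{\alpha,\beta\}$ that are not Rado sets.
By Rado's Theorem and a common refinement, there is a finite coloring $\chi$
of $\N$ under which none of the corresponding equations
$(\alpha-\beta)\cdot\mathbf t=0$ has a monochromatic solution. Give $0$ a new
color. Color $x=p^tu$, where $p\nmid u$, by the pair $(\chi(t),u\bmod p)$.

Suppose that $x_i=p^{t_i}u_i$ form a monochromatic root, with
$u_i\equiv z\pmod p$. The hypothesis on the set of all indexes excludes
$\mathbf t=\mathbf 0$, so every $t_i\ge1$. Let $J$ be the set of indexes at
which $\alpha\cdot\mathbf t$ takes its least value $\mu$. These indexes are
minimal, and they form a Rado set by the choice of $\chi$. Dividing $P(\x)=0$
by $p^\mu$ gives $\sum_{\alpha\in J}c_\alpha z^{|\alpha|}\equiv0\pmod p$,
a contradiction.
\end{proof}

\begin{thm}\label{leading}
Let $P_i\in\Z[x]$ have no constant term and have leading term $c_ix^{d_i}$.
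If every finite coloring admits a nonconstant monochromatic root of
$P_1(x_1)+\dots+P_n(x_n)$, then there is a nonempty $J$ such that the $d_i$
with $i\in J$ are equal and $\sum_{i\in J}c_i=0$.
\end{thm}

\begin{proof}
For $N\ge3$, give each $x\le N$ its own color, and color $x>N$ by the residues
of $\lfloor N\log x\rfloor$ and $\lfloor N\log\log x\rfloor$ modulo $N^2$.
Choose a nonconstant monochromatic root $\x=\x(N)$; all its entries exceed
$N$. For $h=\log$ and $h=\log\log$, the difference $h(x_i)-h(x_j)$ is within
$1/N$ of a multiple of $N$. So along any subsequence on which it is bounded,
it tends to $0$.

After renumbering and passing to a subsequence, each ratio
$x_i^{d_i}/x_1^{d_1}$ tends to some $\ell_i\in[0,1]$. Let
$J=\{i\mid\ell_i>0\}$, and take $i\in J$. Then $d_i\log x_i-d_1\log x_1$ is
bounded, so $\log\log x_i-\log\log x_1\to\log(d_1/d_i)$. This forces
$d_i=d_1$. Now $\log x_i-\log x_1$ is bounded, so it tends to $0$, and
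$\ell_i=1$. Dividing the equation by $x_1^{d_1}$ and taking the limit gives
$\sum_{i\in J}c_i=0$.
\end{proof}

Theorems~\ref{rado} and~\ref{leading} together give the following sharpening
of \cite[Corollary 3.14]{DL}.

\begin{cor}
Let $c_1,\ldots,c_n$ be nonzero integers, and let $P\in\Z[y]$ be nonlinear
with no constant term. If Rado's condition holds, then
$c_1x_1+\dots+c_nx_n+P(y)$ is PR with full injectivity. If it fails, some
finite coloring admits no nonconstant monochromatic root.
\end{cor}

\section{Final remarks and open questions}\label{final}

For partition regularity alone, the proof is shorter still. One takes
$x_1=u$ and $x_2=\dots=x_n=v$ in \eqref{two}, with $\U$ any additive idempotent
in $\BD$. Neither van der Waerden's theorem nor the operation $\odot$ is then
needed.

We have not reproved the theorem of \cite{BFM}, nor the auxiliary Theorem~2.5
of \cite{DL}, which concerns a single dense set containing an IP-set. That
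IP-set may have density zero, which puts it beyond the reach of
Lemma~\ref{continuous}. The main theorem never requires this case.

Next we show that clause (4) needs a common witness. Choose $S\subseteq\N$ so
that both $S$ and its complement contain intervals $[a,a^2]$ with $a$
arbitrarily large, and let $T$ be either of these two sets. The ultrafilters
containing $\{x\mid nx+m\in T\}$ for all $n\ge1$ and $m\ge0$ form a nonempty
closed left ideal $C$ for both operations. Recall from \cite{HS} that $\BD$ is
a closed additive two sided ideal, and that $\BD$ and
$\overline{\Idem(\oplus)}$ are multiplicative left ideals. So $C\cap\BD$
contains an additive idempotent, and the multiplicative left ideal
$C\cap\BD\cap\overline{\Idem(\oplus)}$ contains a minimal idempotent. We thus
obtain $\U,\V\in\W$ with $S\in\U$ and $S\notin\V$. Let $f(z,y)$ vanish exactly
when $z\in S$, and let $g:\N\to\N\setminus S$ fix every point outside $S$.
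Then $\U$ witnesses $f$ and $\V$ witnesses $z-g(x)$, but $f(g(x),y)$ has no
roots.

Finally, for linear equations the measure $\sigma$ can be replaced by the
pigeonhole principle, as in \cite{B86,DL25}. We do not know whether this is
possible in general.

\bigskip\noindent
\textbf{Open Problem.}
\emph{Does Theorem~\ref{differences} have an equally short proof that uses
only counting?}

\begin{thebibliography}{99}\small

\bibitem{AB} E.~Ackelsberg and V.~Bergelson, \emph{Furstenberg--S\'ark\"ozy
theorem and partition regularity of polynomial equations over finite fields},
arXiv:2303.00100.

\bibitem{BLM} J.~M.~Barrett, M.~Lupini and J.~Moreira, \emph{On Rado
conditions for nonlinear Diophantine equations}, European J. Combin. 94
(2021), 103277.

\bibitem{B86} V.~Bergelson, \emph{A density statement generalizing Schur's
theorem}, J. Combin. Theory Ser. A 43 (1986), 338--343.

\bibitem{B96} V.~Bergelson, \emph{Ergodic Ramsey theory---an update}, in
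Ergodic Theory of $\Z^d$-actions, London Math. Soc. Lecture Note Ser. 228,
1996, 1--61.

\bibitem{B03} V.~Bergelson, \emph{Minimal idempotents and ergodic Ramsey
theory}, in Topics in Dynamics and Ergodic Theory, London Math. Soc. Lecture
Note Ser. 310, 2003, 8--39.

\bibitem{BFM} V.~Bergelson, H.~Furstenberg and R.~McCutcheon, \emph{IP-sets
and polynomial recurrence}, Ergodic Theory Dynam. Systems 16 (1996), 963--974.

\bibitem{BR16} V.~Bergelson and D.~Robertson, \emph{Polynomial recurrence with
large intersection over countable fields}, arXiv:1409.6774.

\bibitem{BR91} T.~C.~Brown and V.~R\"odl, \emph{Monochromatic solutions to
equations with unit fractions}, Bull. Austral. Math. Soc. 43 (1991), 387--392.

\bibitem{DL} M.~Di Nasso and L.~Luperi Baglini, \emph{Ramsey properties of
nonlinear Diophantine equations}, Adv. Math. 324 (2018), 84--117;
arXiv:1606.02056.

\bibitem{DL25} M.~Di Nasso and L.~Luperi Baglini, \emph{A van der Waerden-free
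proof of Rado's theorem}, arXiv:2511.14660.

\bibitem{F81} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and
Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{G} S.~Goswami, \emph{Nonlinear kernel partition regularity: necessary
and sufficient conditions}, arXiv:2407.05542.

\bibitem{GRS} R.~L.~Graham, B.~L.~Rothschild and J.~H.~Spencer, \emph{Ramsey
Theory}, 2nd ed., Wiley, 1990.

\bibitem{H11} N.~Hindman, \emph{Monochromatic sums equal to products in $\N$},
Integers 11 (2011), 431--439.

\bibitem{HL} N.~Hindman and I.~Leader, \emph{Nonconstant monochromatic
solutions to systems of linear equations}, in Topics in Discrete Mathematics,
Springer, 2006, 145--154.

\bibitem{HS} N.~Hindman and D.~Strauss, \emph{Algebra in the Stone--\v Cech
Compactification}, 2nd ed., de Gruyter, 2012.

\bibitem{KM} T.~Kamae and M.~Mend\`es France, \emph{Van der Corput's
difference theorem}, Israel J. Math. 31 (1978), 335--342.

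\bibitem{LV} L.~Luperi Baglini and A.~Vegnuti, \emph{Asymptotic Ramsey theory
of Diophantine equations}, arXiv:2510.19370.

\bibitem{MW} R.~McCutcheon and A.~Windsor, \emph{D sets and a S\'ark\"ozy
theorem for countable fields}, Israel J. Math. 201 (2014), 123--146.

\bibitem{R33} R.~Rado, \emph{Studien zur Kombinatorik}, Math. Z. 36 (1933),
424--480.

\bibitem{S78} A.~S\'ark\"ozy, \emph{On difference sets of sequences of
integers. I}, Acta Math. Acad. Sci. Hungar. 31 (1978), 125--149.

\bibitem{Sch} C.~Schnell, \emph{Idempotent ultrafilters and polynomial
recurrence}, arXiv:0711.0484.

\end{thebibliography}
\end{document}
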